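\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\title{Extending Ghouila-Houri's theorem to higher connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A classical theorem of Ghouila-Houri from 1960 says that every $n$-vertex digraph of minimum semi-degree at least $n/2$ has a directed Hamilton cycle. We prove a sharp version for higher connectivity. For all $k\ge 2$ and $g\ge 3$ and all sufficiently large $n$, every $n$-vertex digraph of minimum semi-degree at least $(n+k-2)/2$ has a spanning $k$-strong subdigraph in which all in- and out-degrees equal $k$ and whose underlying graph has girth at least $g$. This subdigraph is oriented and has exactly $kn$ arcs, which answers a question of Bang-Jensen and Wei, who asked for $kn+o(n)$ arcs. Neither the degree condition nor the number of arcs can be lowered. We also show that minimum semi-degree $n/2$ suffices when the host digraph is $4k^2$-strong.
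\end{abstract}

\section{Introduction}

The \emph{minimum semi-degree} $\delta^0(D)$ of a digraph $D$ is the smallest of all its in- and out-degrees. The basic result about spanning structures forced by this parameter is the directed form of Dirac's theorem.

\begin{theorem}[Ghouila-Houri~\cite{GH}]\label{thm:GH}
Every digraph $D$ on $n\ge 2$ vertices with $\delta^0(D)\ge n/2$ has a directed Hamilton cycle.
\end{theorem}

A directed Hamilton cycle is a spanning strongly connected subdigraph with as few arcs as possible, and one can look for the corresponding object at every level of connectivity. A digraph is \emph{$k$-strong} if it has more than $k$ vertices and stays strongly connected whenever fewer than $k$ vertices are deleted. It is \emph{$k$-regular} if all in- and out-degrees equal $k$, and \emph{oriented} if it has no two opposite arcs. A $k$-strong digraph on $n$ vertices has at least $kn$ arcs, with equality exactly when it is $k$-regular.

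Deleting redundant arcs does not bring us close to this bound. Mader~\cite{Mader} showed that, for large $n$, the maximum number of arcs in a minimally $k$-strong digraph is $2k(n-k)$. Better bounds are known when nearly all pairs of vertices are adjacent. Answering a question of Bang-Jensen~\cite{BJ}, Kang, Kim, Kim and Suh~\cite{KKKS} proved that every $k$-strong tournament has a spanning $k$-strong subdigraph with $kn+O(k^2\log (k+1))$ arcs. Kang~\cite{Kang} obtained $kn+O(k(k+m))$ arcs in $k$-strong digraphs in which every vertex has at most $m$ non-neighbors. See also~\cite{ZBY} for split digraphs. In the setting of Theorem~\ref{thm:GH}, however, each vertex may have about $n/2$ non-neighbors.

Recently, Bang-Jensen and Wei~\cite{BW} gave a minimum semi-degree condition which, for fixed $k$ and large $n$, forces a spanning $k$-strong oriented subdigraph. They asked whether it also forces a sparse one.

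\begin{question}[{Bang-Jensen and Wei~\cite[Section 5]{BW}}]\label{q:BW}
For fixed $k$, does the same semi-degree condition guarantee a spanning $k$-strong oriented subdigraph with $kn+o(n)$ arcs?
\end{question}

No semi-degree bound below $(n+k-2)/2$ forces even the host digraph to be $k$-strong (see Section~\ref{sec:constructions}). Our main result shows that at this threshold the error term in Question~\ref{q:BW} can be removed altogether, and that short cycles can be excluded at the same time. By the \emph{girth} of a digraph we mean the girth of its underlying multigraph, so cycles of every orientation count. In particular, a digraph of girth at least $3$ is oriented.

\begin{theorem}\label{thm:main}
For all $k\ge 2$ and $g\ge 3$ there is $n_0$ such that every digraph $D$ on $n\ge n_0$ vertices with
\[
\delta^0(D)\ge \frac{n+k-2}{2}
\]
has a spanning $k$-regular $k$-strong subdigraph of girth at least $g$.
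\end{theorem}

For $k=1$ one additional arc may be needed, and Proposition~\ref{prop:one} shows that one is enough. Thus Question~\ref{q:BW} has a positive answer for every $k$.

The closest earlier result concerns undirected graphs. Answering a question of Kriesell, Hahn-Klimroth, Parczyk and Person~\cite{HPP} proved that, for fixed $k\geq 2$ and large $n$ with $kn$ even, minimum degree $(n+k-2)/2$ forces a spanning $k$-regular $k$-connected subgraph. Theorem~\ref{thm:main} is a directed counterpart of their theorem. Applied to symmetric digraphs, it shows that the same minimum degree also forces a spanning $2k$-regular subgraph of large girth with a $k$-strong Eulerian orientation.

Our second result says that the additive term $(k-2)/2$ is needed only to make the host digraph sufficiently connected.

\begin{theorem}\label{thm:connected}
For all $k\ge 2$ and $g\ge 3$ there is $n_0$ such that every $4k^2$-strong digraph $D$ on $n\ge n_0$ vertices with $\delta^0(D)\ge n/2$ has a spanning $k$-regular $k$-strong subdigraph of girth at least $g$.
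\end{theorem}

In both theorems the subdigraph is a union of $k$ cycle factors. The first factor has only long cycles, so only polynomially many separations remain to be crossed. We deal with those having two large sides by fixing $o(n)$ further arcs. We then choose the rest of the other $k-1$ factors at random, which takes care of separations with a small side. The regularity lemma is not used.

\section{Notation and preliminaries}

Digraphs are finite and have no loops or parallel arcs, but opposite arcs are allowed. An arc $xy$ has \emph{tail} $x$ and \emph{head} $y$. For vertex sets $X,Y$ of a digraph $D$, not necessarily disjoint, $e(X,Y)$ is the number of arcs with tail in $X$ and head in $Y$. We identify a set of arcs with the corresponding spanning subdigraph, and write $G+G'$ for a union taken with multiplicities. Unless called directed, paths and cycles refer to the underlying multigraph, and so do distances. Two parallel or opposite arcs form a cycle of length $2$.

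A \emph{partial factor} is a set of arcs with pairwise distinct tails and pairwise distinct heads. If its set of tails is $X$ and its set of heads is $Y$, we call it a \emph{perfect matching from $X$ to $Y$}. A \emph{cycle factor} is a spanning collection of vertex-disjoint directed cycles.

The integer $k$ is fixed throughout. A \emph{separation} is a partition $(L,Z,R)$ of the vertex set with $L,R\neq\varnothing$ and $|Z|\le k-1$. An arc \emph{crosses} it if it goes from $L$ to $R$. A digraph on more than $k$ vertices is $k$-strong if and only if each separation is crossed by one of its arcs.

\begin{observation}\label{obs:runs}
Let $H$ be a cycle factor, no arc of which crosses the separation $(L,Z,R)$. Then $L$ is a disjoint union of cycles of $H$ and of one directed path of $H$ for each $z\in Z$. This path is either empty or ends at the predecessor of $z$.
\end{observation}

\begin{proof}
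If we follow $H$ from a vertex of $L$, then we either stay in $L$ forever or leave it through a vertex of $Z$.
\end{proof}

\begin{observation}\label{obs:girth}
Let $F$ be a $k$-regular digraph of girth at least $g$, no arc of which crosses the separation $(L,Z,R)$. Then $|L|\ge g-k+1$.
\end{observation}

\begin{proof}
The set $L\cup Z$ spans at least $k|L|\ge |L|+k-1\ge |L\cup Z|$ arcs, so it contains a cycle.
\end{proof}

In Sections~\ref{sec:frames} and~\ref{sec:proof}, $D$ ranges over a sequence of digraphs whose order $n$ tends to infinity. Asymptotic notation refers to this sequence. Constants, including $k$ and $g$, do not depend on $n$, and all assertions are made for sufficiently large $n$.

\section{Constructions}\label{sec:constructions}

In this section we examine the hypotheses of our theorems and treat the case $k=1$.

Take complete digraphs of orders $\lfloor (n+k-1)/2\rfloor$ and $\lceil (n+k-1)/2\rceil$ with exactly $k-1$ common vertices. Their union has $n$ vertices and is not $k$-strong. Its minimum semi-degree is
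\[
\left\lfloor \frac{n+k-1}{2}\right\rfloor-1=\left\lceil \frac{n+k-2}{2}\right\rceil-1,
\]
so the degree condition of Theorem~\ref{thm:main} is sharp.

The degree condition of Theorem~\ref{thm:connected} is sharp as well, because a complete bipartite digraph with unequal sides has no spanning $k$-regular subdigraph. For $k\geq 3$, its connectivity assumption cannot be lowered to $2k-3$. Indeed, take two complete digraphs of order $n/2+1$ with two common vertices, and join the remaining parts by a matching of $2k-5$ edges, each replaced by two opposite arcs. This digraph is $(2k-3)$-strong and has minimum semi-degree $n/2$. A spanning $k$-strong oriented subdigraph would have to use $k-2$ edges of the matching in each direction, which is impossible.

Finally, for odd $n$ the complete bipartite digraph with sides of sizes $(n-1)/2$ and $(n+1)/2$ is not Hamiltonian. Hence the number of arcs in the next statement is optimal.

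\begin{proposition}\label{prop:one}
Every digraph $D$ on $n\ge 5$ vertices with $\delta^0(D)\ge (n-1)/2$ has a spanning strongly connected oriented subdigraph with at most $n+1$ arcs.
\end{proposition}

\begin{proof}
Add a vertex joined to all others in both directions and apply Theorem~\ref{thm:GH}. This gives a directed Hamilton path $v_1\dots v_n$ of $D$. We may assume that $v_nv_1$ is not an arc. Since $d^+(v_n)+d^-(v_1)>n-2$, there is then an $i$ with $2\le i\le n-1$ such that $v_nv_i$ and $v_iv_1$ are arcs. If $3\le i\le n-2$, add both arcs to the path. If $i=2$, add $v_nv_2$ and an arc entering $v_1$ from a vertex other than $v_2$. The case $i=n-1$ is symmetric.
\end{proof}

\section{Random completions}\label{sec:frames}

In this section we reduce both theorems to finding a certain partial structure. We start with a lemma that produces one random factor while preserving the girth. Its proof is a switching argument. Switchings along cycles of length six in dense bipartite graphs were used by Coulson and Perarnau~\cite{CP}, and exchanging distant edges to keep the girth large goes back to Erd\H{o}s and Sachs~\cite{ES}. The conclusion is a spread estimate of the kind studied in~\cite{PSSS}.

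\begin{lemma}\label{lem:switch}
Let $\varepsilon>0$ be a constant, and let $G\subseteq D$ have girth at least $g$ and all in- and out-degrees at most $k$. Let $X_1,\dots,X_r$ be disjoint vertex sets, and let $Y_1,\dots,Y_r$ be disjoint vertex sets with $|X_j|=|Y_j|$ for all $j$. Suppose that, for some $d$ and every $j$,
\begin{itemize}
\item each vertex of $X_j$ has at least $d$ out-neighbors in $Y_j$, and each vertex of $Y_j$ has at least $d$ in-neighbors in $X_j$;
\item $e(X,Y)\ge\varepsilon n^2$ for all $X\subseteq X_j$ and $Y\subseteq Y_j$ with $|X|,|Y|\ge d-\varepsilon n$.
\end{itemize}
Call $N\subseteq D$ a \emph{completion} if it consists of a perfect matching from $X_j$ to $Y_j$ for each $j$, and call it \emph{good} if $G+N$ has girth at least $g$. Then a good completion exists. Moreover, a uniformly random good completion $N$ satisfies
\[
\Pr[E\subseteq N]\le \left(\frac{2}{\varepsilon n}\right)^{|E|}
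\]
for every set $E$ of at most $\varepsilon n$ arcs.
\end{lemma}

\begin{proof}
We first check Hall's condition. Suppose that $X\subseteq X_j$ has fewer than $|X|$ out-neighbors in $Y_j$, and let $Y$ consist of the other vertices of $Y_j$. Then $|X|>d$ and $|Y|>|X_j\setminus X|$. A vertex of $Y$ has at least $d$ in-neighbors in $X_j\setminus X$, so also $|Y|>d$. This contradicts $e(X,Y)=0$. Hence completions exist.

Now let $N$ be any completion, let $E\subseteq N$ have size at most $\varepsilon n$, and let $f=xy\in E$ go from $X_j$ to $Y_j$. Let $X$ be the set of tails of those arcs of $N\setminus E$ whose head is an out-neighbor of $x$ in $Y_j$. Let $Y$ be the set of heads of those arcs of $N\setminus E$ whose tail is an in-neighbor of $y$ in $X_j$. Then $X\subseteq X_j$ and $Y\subseteq Y_j$ have size at least $d-\varepsilon n$, so $e(X,Y)\ge \varepsilon n^2$.

Each arc $x_1y_2$ from $X$ to $Y$ determines arcs $f_1=x_1y_1$ and $f_2=x_2y_2$ of $N\setminus E$ such that $xy_1$ and $x_2y$ are arcs of $D$. As $G+N$ has bounded degree, for all but $O(n)$ of these choices the arcs $f,f_1,f_2$ are pairwise at distance at least $g$ in $G+N$. For each of these at least $\varepsilon n^2/2$ choices, the set
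\[
N'=\bigl(N\setminus\{f,f_1,f_2\}\bigr)\cup\{xy_1,\;x_1y_2,\;x_2y\}
\]
is a completion containing $E\setminus\{f\}$. We say that it arises by a \emph{switching at $f$}.

\begin{claim}\label{clm:cycles}
If $C$ is a cycle of length less than $g$ in $G+N'$ which uses one of the three new arcs, then $G+N$ has a cycle through $f$ which is shorter than $C$.
\end{claim}

\begin{proof}
The new arcs are vertex-disjoint. Deleting them from $C$ leaves paths of length less than $g$ which lie in $G+N$ and avoid $f,f_1,f_2$. By the distance condition, the ends of each such path form one of the pairs $\{x,y\}$, $\{x_1,y_1\}$, $\{x_2,y_2\}$. These three pairs and the three new arcs alternate around a single hexagon, so $C$ must use all of them. In particular, $C$ contains a path of old arcs between $x$ and $y$. Together with $f$, it forms the required cycle.
\end{proof}

Let $c_\ell$ be the number of cycles of length $\ell$ in $G+N$, and choose a completion $N$ for which $(c_2,\dots,c_{g-1})$ is lexicographically smallest. Suppose that $N$ is not good, and let $\ell<g$ be the girth of $G+N$. A cycle of length $\ell$ contains an arc $f$ of $N$. A switching at $f$ destroys this cycle and, by Claim~\ref{clm:cycles}, creates no cycle of length at most $\ell$. This contradicts the choice of $N$, so a good completion exists.

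Claim~\ref{clm:cycles} also shows that switchings turn good completions into good completions. Write $a(E)$ for the number of good completions containing $E$, and let $f=xy\in E$. A given $N'$ arises from at most $n$ switchings at $f$: it determines $y_1$ and $x_2$, and there are at most $n$ choices for $x_1y_2\in N'$. Therefore
\[
a(E)\cdot \varepsilon n^2/2\le a(E\setminus\{f\})\cdot n,
\]
and the probability bound follows by induction on $|E|$.
\end{proof}

Suppose that $(X_1,\dots,X_r)$ and $(Y_1,\dots,Y_r)$ are two partitions of $V(D)$. An arc is \emph{straight} if it goes from $X_j$ to $Y_j$ for some $j$. A partial factor is \emph{balanced} if, for every $j$, the number of vertices of $X_j$ which are not among its tails equals the number of vertices of $Y_j$ which are not among its heads. Extending a balanced partial factor by a straight arc keeps it balanced.

\begin{definition}[Frame]\label{def:frame}
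A \emph{frame} in $D$ consists of two such partitions, a cycle factor $H$, and balanced partial factors $M_2,\dots,M_k$ with the following properties. Here $M=M_2+\dots+M_k$, and $W$ is the set of ends of arcs of $M$.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} There are constants $0<\varepsilon<\rho\le 1$ such that every vertex is the tail of at least $\rho n$ straight arcs and the head of at least $\rho n$ straight arcs, and $e(X,Y)\ge\varepsilon n^2$ whenever $X\subseteq X_j$ and $Y\subseteq Y_j$ have size at least $(\rho-\varepsilon)n$.
\item\label{F2} Every cycle of $H$ has length at least $n/3$.
\item\label{F3} $M$ has no cycle, $|W|=o(n)$, and distinct vertices of $W$ are at distance at least $g$ in $H$.
\item\label{F4} For every constant $\mu>0$ there is a constant $c>0$ such that every separation $(L,Z,R)$ with $|L|,|R|\ge\mu n$ is crossed by an arc of $H+M$ or by at least $cn^2$ straight arcs.
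\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:complete}
Let $k\geq 2$ and $g\ge 2k+2$. If $D$ has a frame, then it has a spanning $k$-regular $k$-strong subdigraph of girth at least $g$.
\end{lemma}

\begin{proof}
Set $\mu=\varepsilon/(16k)$. Call a separation \emph{open} if no arc of $H$ crosses it. Since $H$ has at most three cycles, Observation~\ref{obs:runs} shows that there are $O(n^{2k-2})$ open separations.

We first enlarge $M_2$ until $M$ crosses every open separation with $|L|,|R|\ge\mu n$. Call a straight arc \emph{eligible} if, in $H$, its ends are at distance at least $g$ from each other and from the current set $W$. As long as $|W|=o(n)$, only $o(n^2)$ straight arcs are not eligible. By \ref{F4}, each separation still to be dealt with is then crossed by at least $cn^2/2$ eligible arcs. By averaging, one eligible arc crosses at least a $c/2$ fraction of these separations, and we add it to $M_2$. This process ends after $O(\log n)$ steps. Afterwards $M_2$ is still a balanced partial factor, and \ref{F3} still holds.

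The girth of $H+M$ is at least $g$. Indeed, $M$ has no cycle, the cycles of $H$ are long, and a cycle using arcs of both contains a path of $H$ between two distinct vertices of $W$.

For $i=2,\dots,k$ in turn, we choose a random partial factor $N_i$ as follows. Remove the tails of $M_i$ from the sets $X_j$ and the heads of $M_i$ from the sets $Y_j$. Corresponding sets now have equal size, because $M_i$ is balanced. Since only $o(n)$ vertices were removed, \ref{F1} lets us apply Lemma~\ref{lem:switch} to these sets, with $\varepsilon/2$ in place of $\varepsilon$ and with
\[
d=(\rho-\varepsilon/2)n,\qquad G=H+M+N_2+\dots+N_{i-1}.
\]
Let $N_i$ be a uniformly random good completion. Then $M_i+N_i$ is a cycle factor. Hence
\[
F=H+M+N_2+\dots+N_k
\]
is $k$-regular and has girth at least $g$. In particular, it has no repeated arc and is a subdigraph of $D$. Conditioning on $N_2,N_3,\dots$ successively, we obtain
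\begin{equation}\label{eq:spread}
\Pr[E_i\subseteq N_i\text{ for all }i]\le\left(\frac{4}{\varepsilon n}\right)^{|E_2|+\dots+|E_k|}
\end{equation}
for all sets $E_2,\dots,E_k$ of at most $\varepsilon n/2$ arcs each.

It remains to consider open separations with a small side. Let $(L,Z,R)$ be open with $|L|<\mu n$, and put $s=|L\setminus W|$. By \ref{F2} and Observation~\ref{obs:runs}, $L$ consists of at most $k-1$ directed paths of $H$. No two vertices of $W$ are consecutive on such a path, so
\[
|L|\le 2s+k-1.
\]
If $s\le 1$, then $|L|\le k+1<g-k+1$, and $F$ crosses the separation by Observation~\ref{obs:girth}.

Now fix $s$ with $2\le s<\mu n$. The separation is determined by $Z$ and the lengths of the paths, so there are $O((ns)^{k-1})$ possibilities for it. Each vertex of $L\setminus W$ is the tail of one arc of each $N_i$. If $F$ does not cross the separation, then the heads of these $(k-1)s$ arcs all lie in $L\cup Z$, a set of size at most $2s+2k-2\le 2ks$. Summing \eqref{eq:spread} over the choices of heads bounds the probability of this event by
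\[
\left(\frac{8ks}{\varepsilon n}\right)^{(k-1)s}\le \left(\frac{8ks}{\varepsilon n}\right)^{2(k-1)}2^{-(s-2)},
\]
where we used $8ks/(\varepsilon n)\le 1/2$. So the probability that $F$ fails to cross some separation with $|L|<\mu n$ is at most
\[
O\bigl(n^{-(k-1)}\bigr)\sum_{s\ge2}s^{3(k-1)}2^{-s}=o(1).
\]
The same argument with all arcs reversed applies to separations with $|R|<\mu n$. Thus $F$ is $k$-strong with probability $1-o(1)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:connected}}\label{sec:proof}

In this section we construct frames. Throughout, $k\geq 2$ and $D$ satisfies the hypothesis of Theorem~\ref{thm:main} or that of Theorem~\ref{thm:connected}. In both cases $\delta^0(D)\ge n/2$. Let $\eta(D)$ be the minimum of $e(X,Y)/n^2$ over all sets $X,Y\subseteq V(D)$ of size $\lfloor n/2\rfloor$. As is customary for Dirac-type problems, we distinguish whether or not this quantity is small. Closely related case distinctions appear in~\cite{CP,DKMOT}.

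\begin{lemma}\label{lem:nonextremal}
If $\eta(D)\ge\alpha$ for a constant $\alpha>0$, then $D$ has a frame.
\end{lemma}

\begin{proof}
Take $r=1$ and $X_1=Y_1=V(D)$, so that every arc is straight. Let $H$ be a directed Hamilton cycle given by Theorem~\ref{thm:GH}, and let all $M_i$ be empty. Then \ref{F2} and \ref{F3} hold.

Set $\rho=1/2$ and $\varepsilon=\alpha/4$, and let $X$ and $Y$ have size at least $(1/2-\varepsilon)n$. Each can be turned into a set of size $\lfloor n/2\rfloor$ by deleting vertices or by adding at most $\varepsilon n$ vertices. Hence $e(X,Y)\ge(\alpha-2\varepsilon)n^2\ge\varepsilon n^2$, which gives \ref{F1}.

For \ref{F4}, let $(L,Z,R)$ be a separation with $|L|,|R|\ge\mu n$. If both sides have size at least $(1/2-\varepsilon)n$, then $e(L,R)\ge\varepsilon n^2$. If $|L|<(1/2-\varepsilon)n$, then each vertex of $L$ has at least $\varepsilon n-k$ out-neighbors in $R$, so $e(L,R)\ge\mu\varepsilon n^2/2$. If $|R|<(1/2-\varepsilon)n$, we count in-neighbors of vertices of $R$ instead.
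\end{proof}

When $\eta(D)$ is small, the straight arcs form two almost complete blocks. We then need other arcs both to correct the sizes of the blocks and to connect them.

\begin{lemma}\label{lem:extremal}
If $\eta(D)=o(1)$, then, after passing to a subsequence, $D$ has a frame.
\end{lemma}

\begin{proof}
Choose sets $P_1,Q_2$ of size $\lfloor n/2\rfloor$ with $e(P_1,Q_2)=o(n^2)$, and put $P_2=V(D)\setminus P_1$ and $Q_1=V(D)\setminus Q_2$. Counting the arcs with tail in $P_1$ and the arcs with head in $Q_2$ shows that, for $j=1,2$, all but $o(n^2)$ pairs in $P_j\times Q_j$ are arcs. Passing to a subsequence, we may assume that either $|P_1\setminus Q_1|=o(n)$, in which case we call $D$ \emph{aligned}, or $|P_1\setminus Q_1|\ge\tau n$ for a constant $\tau>0$.

Set $\gamma=1/(100k)$. For a vertex $v$, let
\begin{align*}
I^+(v)&=\{j : v\text{ has at least }\gamma n\text{ out-neighbors in }Q_j\},\\
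I^-(v)&=\{j : v\text{ has at least }\gamma n\text{ in-neighbors in }P_j\}.
\end{align*}
Both sets are non-empty. Call partitions $(X_1,X_2)$ and $(Y_1,Y_2)$ of $V(D)$ \emph{legal} if they arise from $(P_1,P_2)$ and $(Q_1,Q_2)$ by moving $o(n)$ vertices, if $j\in I^+(v)$ for all $v\in X_j$, and if $j\in I^-(v)$ for all $v\in Y_j$. Legal partitions exist, since only $o(n)$ vertices violate the last two conditions in the original partitions. For legal partitions, all four parts have size $n/2+o(n)$, and all but $o(n^2)$ pairs in $X_j\times Y_j$ are arcs. In particular, \ref{F1} holds with $\rho=\gamma/2$ and $\varepsilon=\gamma^2/32$.

Given legal partitions, write
\[
A_j=X_j\cap Y_j,\qquad S=Y_1\cap X_2,\qquad T=Y_2\cap X_1,\qquad t=|X_1|-|Y_1|=|T|-|S|.
\]
We have $t=o(n)$. If $D$ is aligned, then $|S|,|T|=o(n)$, and otherwise $|S|,|T|\ge\tau n-o(n)$. Call arcs from $X_1$ to $Y_2$ \emph{forward} and arcs from $X_2$ to $Y_1$ \emph{backward}. A partial factor is balanced exactly when its number of forward arcs minus its number of backward arcs equals $t$.

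The next claim provides $M_2,\dots,M_k$, together with a partial factor $M_1$ that will become part of $H$. Given these, a \emph{$j$-link} is a single vertex or a single arc of $M_1+\dots+M_k$, viewed as a directed path, such that
\begin{itemize}
\item its first vertex lies in $Y_j$ and is not a head of $M_1$, and
\item its last vertex lies in $X_{3-j}$ and is not a tail of $M_1$.
\end{itemize}

\begin{claim}\label{clm:links}
There are legal partitions and balanced partial factors $M_1,\dots,M_k$, with $o(n)$ arcs in total, such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{La} The arcs of $M_1$ are vertex-disjoint, and every arc of $M_1+\dots+M_k$ has an end which lies on no other arc of this sum.
\item\label{Lb} If $D$ is aligned, then for each $j\in\{1,2\}$ there are $k$ vertex-disjoint $j$-links.
\end{enumerate}
\end{claim}

We postpone the proof of the claim and first build the frame from it. Choose $\beta=o(1)$ so that all but $\beta n$ vertices $v$ are \emph{typical} in the following sense: if $v\in X_j\cap Y_{j'}$, then all but $\beta n$ vertices of $Y_j$ are out-neighbors of $v$, and all but $\beta n$ vertices of $X_{j'}$ are in-neighbors of $v$. Let $U$ consist of the vertices which are not typical, the ends of arcs of $M_1+\dots+M_k$ and, if $D$ is aligned, the vertices of $S\cup T$. Then $|U|=o(n)$. In the aligned case we fix $2k$ links as in \ref{Lb}, and note that their vertices lie in $U$.

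For every $u\in U$ which is not a head of $M_1$, attach a directed path ending at $u$. For every $u\in U$ which is not a tail of $M_1$, attach a directed path starting at $u$. These paths use straight arcs, and their new vertices are all distinct and lie outside $U$. Set $\lambda=\gamma/(16k)$. A path ending at the first vertex of a fixed link, or starting at the last vertex of a fixed link, receives $\lceil\lambda n\rceil$ new vertices. Every other path receives $g$ new vertices. There are at most $4k$ long paths, so at most $\gamma n/4+o(n)$ vertices are involved in total. Since every vertex has at least $\gamma n/2$ straight arcs in each direction, the paths can be chosen greedily.

Let $H_0$ be the union of $M_1$ and the attached paths. It is a balanced partial factor without cycles. Let $X_j'$ be the set of vertices of $X_j$ which are not tails of $H_0$, and let $Y_j'$ be the set of vertices of $Y_j$ which are not heads of $H_0$. Then $|X_j'|=|Y_j'|\ge n/3$, and both sets consist of typical vertices. By Hall's theorem there are perfect matchings $B_j$ from $X_j'$ to $Y_j'$. Choose them so that the cycle factor $H=H_0+B_1+B_2$ has as few cycles as possible.

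Call $xy,x'y'\in B_j$ \emph{exchangeable} if $xy'$ and $x'y$ are arcs of $D$. Exchangeable arcs lie on the same cycle of $H$, since otherwise exchanging them would merge two cycles. Each arc of $B_j$ is exchangeable with all but $2\beta n$ arcs of $B_j$, so any two arcs of $B_j$ are exchangeable with a common third. Hence all of $B_j$ lies on one cycle. Every cycle of $H$ contains an arc of $B_1$ or $B_2$, and \ref{F2} follows.

By \ref{La}, $M=M_2+\dots+M_k$ has no cycle, and each arc of $M_1$ has an end outside $W$. So a path of $H$ between two distinct vertices of $W$ traverses an entire attached path. This gives \ref{F3}.

To verify \ref{F4}, fix $\mu>0$ and choose a constant $0<\sigma<\min\{\mu/2,\lambda\}$. If $D$ is not aligned, we also require $\sigma<\tau/3$. Let $(L,Z,R)$ be a separation with $|L|,|R|\ge\mu n$. If both $L\cap X_j$ and $R\cap Y_j$ have size at least $\sigma n$ for some $j$, then at least $\sigma^2n^2/2$ straight arcs cross the separation. So assume that this holds for neither $j$, and choose $j$ with $|L\cap X_j|\ge\sigma n$. Then $|R\cap Y_j|<\sigma n$, which forces $|R\cap Y_{3-j}|\ge\sigma n$. Therefore
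\begin{equation}\label{eq:sides}
|R\cap Y_j|<\sigma n\qquad\text{and}\qquad |L\cap X_{3-j}|<\sigma n.
\end{equation}
It follows that $Y_j\cap X_{3-j}$, which is $S$ or $T$, has fewer than $2\sigma n+k$ vertices. Thus $D$ is aligned.

Extend each of the $k$ fixed $j$-links by its two long attached paths. This gives $k$ vertex-disjoint directed paths in $H+M$, and one of them avoids $Z$. The attached paths use straight arcs, and their new vertices avoid $S\cup T$. So the first $\lceil\lambda n\rceil$ vertices of this path lie in $A_j\subseteq Y_j$, and its last $\lceil\lambda n\rceil$ vertices lie in $A_{3-j}\subseteq X_{3-j}$. By \eqref{eq:sides}, the first stretch contains a vertex of $L$ and the last contains a vertex of $R$. Hence some arc of the path crosses the separation. This proves \ref{F4}, and only the claim remains.

\begin{proof}[Proof of Claim~\ref{clm:links}]
Start with any legal partitions. If $D$ is aligned, move every $v\in S\cup T$ for which $I^+(v)$ and $I^-(v)$ have a common element $j$ to $X_j\cap Y_j$. Thus, in the aligned case,
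\begin{equation}\label{eq:types}
\begin{aligned}
I^+(v)&=\{1\}\ \text{ and }\ I^-(v)=\{2\} &&\text{for all } v\in T,\\
I^+(v)&=\{2\}\ \text{ and }\ I^-(v)=\{1\} &&\text{for all } v\in S.
\end{aligned}
\end{equation}
Exchanging the indices $1$ and $2$ if necessary, we may assume that $t\ge0$.

\medskip\noindent
\textbf{Case 1: $|T|\ge k$.} This includes the case that $D$ is not aligned. While $t>0$, move a vertex $v\in X_1$ with $2\in I^+(v)$ to $X_2$, or a vertex $v\in Y_2$ with $1\in I^-(v)$ to $Y_1$, as long as such a vertex exists. Each move lowers $t$ by one, so the partitions stay legal. If $D$ is aligned, then $T$ does not change, by \eqref{eq:types}. So in any case $|T|\geq k$ still holds at the end. If we reach $t=0$, then $|S|=|T|\ge k$. We let all $M_i$ be empty, and use vertices of $S$ as $1$-links and vertices of $T$ as $2$-links.

Suppose instead that the process stops with $t>0$. Then every vertex lies on at most $2\gamma n+o(n)\le3\gamma n$ forward arcs. On the other hand,
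\[
(n/2-|Y_1|)+(n/2-|X_2|)=t.
\]
So either every vertex of $X_1$ is the tail of at least $t/2$ forward arcs, or every vertex of $Y_2$ is the head of at least $t/2$ forward arcs. Hence there are at least $tn/5$ forward arcs.

Fix $T'\subseteq T$ of size $\min\{|T|,t+k\}$. Any set of at most $2kt+t+k\le4kt$ vertices meets at most $12k\gamma tn<tn/5$ forward arcs. We can therefore greedily choose $kt$ vertex-disjoint forward arcs avoiding $T'$. Give $t$ of them to each $M_i$. Then every $M_i$ is balanced and \ref{La} holds. Any $k$ vertices of $T'$ are $2$-links. If $T'\neq T$, then $|S|=|T|-t>k$, and the vertices of $S$ are $1$-links because they lie on no forward arc. If $T'=T$, then the chosen arcs go from $A_1$ to $A_2$, so any $k$ of them are $1$-links.

\medskip\noindent
\textbf{Case 2: $|T|<k$ and $D$ is $4k^2$-strong.} Now $t\le k-1$ and $|S\cup T|<2k$. After deleting $S\cup T$ and at most $2k^2+2k$ further vertices, $D$ is still strongly connected, so it has arcs in both directions between what remains of $A_1$ and $A_2$. We can thus choose $kt+k$ arcs from $A_1$ to $A_2$ and $k$ arcs from $A_2$ to $A_1$, all vertex-disjoint. Give $t$ of the forward arcs to each $M_i$. Add the remaining $k$ forward and $k$ backward arcs to $M_2$, and use them as links.

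\medskip\noindent
\textbf{Case 3: $|T|<k$ and $\delta:=\delta^0(D)\ge (n+k-2)/2$.} Again $D$ is aligned, $t\le k-1$ and $|S\cup T|<2k$. Let $A_1'$ consist of the vertices of $A_1$ with no out-neighbor in $T$ and no in-neighbor in $S$. Let $A_2'$ consist of the vertices of $A_2$ with no in-neighbor in $T$ and no out-neighbor in $S$. By \eqref{eq:types}, both sets have size at least $n/2-2k\gamma n-o(n)\ge n/3$.

As $D$ has no loops, each vertex of $A_1'$ has at least $\delta-|Y_1|+1$ out-neighbors and at least $\delta-|X_1|+1$ in-neighbors in $A_2$. Similarly, each vertex of $A_2'$ has at least $\delta-|X_2|+1$ in-neighbors and at least $\delta-|Y_2|+1$ out-neighbors in $A_1$. The degree condition gives
\begin{align*}
(\delta-|Y_1|+1)+(\delta-|X_2|+1)&\ge k+t,\\
(\delta-|X_1|+1)+(\delta-|Y_2|+1)&\ge k-t.
\end{align*}
Hence there are non-negative integers with $p+q=k+t$ and $p'+q'=k-t$ for which we can do the following. Each vertex of $A_1'$ \emph{marks} $p$ out-neighbors and $p'$ in-neighbors in $A_2$, and each vertex of $A_2'$ marks $q$ in-neighbors and $q'$ out-neighbors in $A_1$.

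Sample $2k^2$ vertices from each of $A_1'$ and $A_2'$, independently and uniformly. Every vertex marks at most $2k$ others, so with probability $1-O(1/n)$ the sampled vertices are distinct and none of them marks another. Fix such a sample and call its vertices \emph{private}.

Match $p$ private vertices of $A_1'$ to distinct out-neighbors that they mark, and $q$ private vertices of $A_2'$ to distinct in-neighbors that they mark. This can be done greedily, and it gives $k+t$ vertex-disjoint arcs from $A_1$ to $A_2$. Using new private vertices each time, construct $k-1$ such sets $J_2,\dots,J_k$. In the same way, construct a set $J^-$ of $k-t$ vertex-disjoint arcs from $A_2$ to $A_1$. At most $(k-1)(k+t)+k\le2k^2$ private vertices are needed. Every chosen arc has a private end, and this end lies on no other chosen arc.

Each arc of $J^-$ has only one non-private end, so it meets at most one arc of $J_2$. Therefore at least $(k+t)-(k-t)\ge t$ arcs of $J_2$ meet no arc of $J^-$. Let $M_1$ consist of $t$ of them, let
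\[
M_2=(J_2\setminus M_1)\cup J^-,
\]
and for $i\ge3$ let $M_i$ consist of $t$ arcs of $J_i$. These are balanced partial factors satisfying \ref{La}. The $k$ arcs of $J_2\setminus M_1$ are vertex-disjoint $1$-links. Since $|T|\ge t$, the $k-t$ arcs of $J^-$ together with $t$ vertices of $T$ are $k$ vertex-disjoint $2$-links. This proves \ref{Lb}.
\end{proof}

The proof of Lemma~\ref{lem:extremal} is now complete.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:connected}]
Increasing $g$ only strengthens the statements, so assume that $g\ge2k+2$. If one of the theorems fails for $k$ and $g$, then there is a sequence of counterexamples $D$ whose order tends to infinity. Along a subsequence, $\eta(D)$ is either bounded below by a positive constant or tends to zero. By Lemma~\ref{lem:nonextremal} or Lemma~\ref{lem:extremal}, along a further subsequence $D$ has a frame. Lemma~\ref{lem:complete} then shows that $D$ is not a counterexample once $n$ is large, a contradiction.
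\end{proof}

\section{Open questions}

We have kept $k$ fixed, as in Question~\ref{q:BW}. If we only ask for the subdigraph to be oriented, then much larger values of $k$ are conceivable.

\begin{question}
Is there a constant $c>0$ such that, for $2\le k\le cn$, every $n$-vertex digraph of minimum semi-degree at least $(n+k-2)/2$ has a spanning $k$-regular $k$-strong oriented subdigraph?
\end{question}

We did not optimize the connectivity assumption in Theorem~\ref{thm:connected}. By Section~\ref{sec:constructions}, for $k\geq 3$ it has to be at least $2k-2$.

\begin{question}
For fixed $k$ and large $n$, does every $2k$-strong $n$-vertex digraph of minimum semi-degree at least $n/2$ have a spanning $k$-regular $k$-strong oriented subdigraph?
\end{question}

Finally, a $k$-regular digraph with $k\geq 2$ has girth $O(\log n)$, while our proof gives an arbitrarily large constant.

\begin{question}
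Does Theorem~\ref{thm:main} remain true with $g=c_k\log n$ for some constant $c_k>0$?
\end{question}

\end{document}
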